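\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[square,numbers,sort&compress]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Greedy}{\texttt{GREEDY}}

\title{A Short Proof of Optimal Approximations for\\ $k$-Submodular Maximization via Partition Matroids}
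\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang, Wang and Zhou used a multilinear extension to show that monotone $k$-submodular maximization has a $(1/2-\eps)$-approximation under a matroid or $O(1)$ knapsacks, and a $(0.3/b-\eps)$-approximation under $b$ matroids together with $O(1)$ knapsacks. We give a short, self-contained proof of this theorem and of its non-monotone counterpart. It needs no extension, no sampling and no rounding of a fractional solution. All the knapsacks are replaced by one partition matroid, taken from a polynomial-size list that depends only on the costs and budgets, and the greedy algorithm does the rest. Both ingredients come from earlier work. Together they give a deterministic algorithm whose number of queries is linear in $k$, and they raise the ratios $0.3/b$ (monotone) and $0.2/b$ (non-monotone) to $1/(b+2)$ and $1/(b+3)$.
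\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Many selection tasks require two decisions about each item: whether to use it, and in which of $k$ roles. Examples are 1) seeding a social network with $k$ topics, 2) equipping locations with $k$ kinds of sensors~\citep{OY15}, and 3) assigning features to several prediction tasks~\citep{SGB12}. The items in use typically have to respect budgets or quotas.

The standard model of diminishing returns for such tasks is $k$-submodularity~\citep{HK12}. A vector $\bs\in\{0,\ldots,k\}^n$ gives each item $i\in[n]$ a label $\bs_i$, where label $0$ means that the item is unused. A function $f\colon\{0,\ldots,k\}^n\to\R_{\ge0}$ is \emph{$k$-submodular} if
\begin{equation}
\label{eq:ksub}
f(\bs)+f(\bt)\ \ge\ f(\bs\sqcap\bt)+f(\bs\sqcup\bt)\qquad\text{for all }\bs,\bt.
\end{equation}
Here $\bs\sqcap\bt$ and $\bs\sqcup\bt$ are the coordinatewise minimum and maximum, except that both are $0$ wherever $\bs$ and $\bt$ carry distinct nonzero labels.

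For monotone $f$, beating the ratio $\frac{k+1}{2k}$ takes exponentially many queries~\citep{ITY16}, so $1/2$ is the natural target. Two lines of work reach it. The combinatorial line does so for one matroid~\citep{Sak17}, for one knapsack~\citep{Wan25} and, up to $\eps$, for $O(1)$ knapsacks~\citep{CGJY26}, with a different algorithm in each case. The continuous line is due to Huang, Wang and Zhou~\citep{HWZ}. It treats all these constraints in one framework, and it also covers intersections of matroids and knapsacks. We show that their theorem follows from the matroid greedy algorithm and an elementary fact about knapsacks.

\begin{table}[t]
\renewcommand{\arraystretch}{1.45}
\centering
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Constraint & Objective & Ratio in~\citep{HWZ} & Other prior results & This paper\\
\hline
$O(1)$ knapsacks & Monotone & $\frac12-\eps$ & $\frac12-\eps$~\citep{CGJY26} & $\frac12-\eps$\\
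\cline{2-5}
 & Non-monotone & $\frac13-\eps$ & $\frac12-\eps$~\citep{CGJY26} & $\frac13-\eps$\\
\hline
Single matroid & Monotone & $\frac12-\eps$ & $\frac12$~\citep{Sak17} & $\frac12$\\
\cline{2-5}
 & Non-monotone & $\frac13-\eps$ & $\frac13$~\citep{SLL22}, $0.48$~\citep{WWY26} & $\frac13$\\
\hline
$b$ matroids and & Monotone & $\frac{0.3}{b}-\eps$ & $\frac{1-e^{-(b+2)}}{b+2}$~\citep{YLZL23}$^\dagger$ & $\frac1{b+2}-\eps$\\
\cline{2-5}
$O(1)$ knapsacks & Non-monotone & $\frac{0.2}{b}-\eps$ & $\frac{1-e^{-(b+3)}}{b+3}$~\citep{YLZL23}$^\dagger$ & $\frac1{b+3}-\eps$\\
\hline
\end{tabular}
\caption{Selected approximation ratios. The non-monotone rows assume $k\ge2$. Entries marked $^\dagger$ allow only one knapsack.}
\label{tab:results}
\end{table}

\subsection{Our contributions}

We prove both main theorems of~\citep{HWZ}, including their query bounds, by one argument. Table~\ref{tab:results} lists the ratios.

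\begin{theorem}[\textbf{Informal, see Theorem~\ref{thm:main}}]
Monotone $k$-submodular maximization has deterministic polynomial-time algorithms with ratio 1) $\frac12$ under a matroid, and 2) $\frac1{b+2}-\eps$ under $b\ge0$ matroids and $O(1)$ knapsacks.
\end{theorem}

The case $b=0$ is the asymptotically optimal ratio for $O(1)$ knapsacks. For every $b\ge1$ the ratio $\frac1{b+2}$ exceeds $\frac{0.3}{b}$. Without monotonicity, the same algorithm loses one more unit in the denominator.

\begin{theorem}[\textbf{Informal, see Theorem~\ref{thm:nonmonotone}}]
For $k\ge2$, non-monotone $k$-submodular maximization has deterministic polynomial-time algorithms with ratio 1) $\frac13$ under a matroid, and 2) $\frac1{b+3}-\eps$ under $b\ge0$ matroids and $O(1)$ knapsacks.
\end{theorem}

The single-matroid statements are known~\citep{Sak17,SLL22}, and we reprove them along the way.

\subsection{Technical overview}
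\label{sec:overview}

\paragraph{Greedy under matroid constraints.}
The greedy algorithm is analyzed by turning an optimal solution into the greedy solution one step at a time. Under $p$ matroids each new item displaces at most $p$ others, and none of them is worth more than the greedy gain. This gives the ratio $\frac1{p+1}$ for monotone $f$ (Lemma~\ref{lem:greedy}). The argument is that of Ohsaka and Yoshida~\citep{OY15} and Sakaue~\citep{Sak17}, and the ratio for $k=1$ goes back to Fisher, Nemhauser and Wolsey~\citep{FNW78}.

\paragraph{The challenge of knapsacks.}
Under a knapsack, one expensive item may displace many cheap ones. With several knapsacks there is also no evident exchange rate between the resources.

\paragraph{Technical idea: remove the knapsacks before looking at $f$.}
Items with the same cost vector can be exchanged one for one. After the costs are rounded, only $O(\log n)$ types of items remain, and there are polynomially many ways to give each type an approximate quota. Each choice of quotas defines a partition matroid. One of these matroids implies all the knapsack constraints and retains almost all of the optimum (Lemma~\ref{lem:quota}). So $O(1)$ knapsacks count as a single matroid, and we apply the greedy bound with $p=b+1$.

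Gupta, Nagarajan and Ravi~\citep[Section~3.2]{GNR10} introduced this kind of reduction for one knapsack, allowing a small overflow and using an enumeration method of Chekuri and Khanna. The preprint~\citep[Lemma~36]{DR26} extends it to a fixed number of knapsacks for ordinary submodular functions, also with $O(\log n)$ classes of rounded cost vectors and enumerated capacities. Lemma~\ref{lem:quota} is a version of that reduction, and we claim no novelty for its mechanism. We prove it in full, and we make room for the rounding errors by the guessing and LP-vertex argument of Frieze and Clarke~\citep{FC84}.

Our contribution is the observation that this reduction makes the continuous framework unnecessary for the theorems of~\citep{HWZ}. We state it for linear weights, and we leave the guessed items to the greedy algorithm as a free class of the matroid. As a result no label is ever guessed, which keeps the query count linear in $k$, and the $b$ given matroids need no separate treatment.

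\paragraph{Comparison with existing proofs.}
The proof in~\citep{HWZ} establishes analytic properties of a multilinear extension, estimates its gradient by sampling, and analyzes a Frank--Wolfe method. It then invokes the rounding theorems of~\citep{CCPV11,CVZ14}, including contention resolution schemes. Our proof has none of these steps. Its only outside ingredient is the textbook description of the vertices of a polytope.

Chen, Gao, Jiang and Yang~\citep{CGJY26} give a combinatorial proof for $l$ knapsacks without matroids. They use a Bellman potential built from a smoothed minimum, with resource prices guessed phase by phase. Their theorem is stronger than ours for non-monotone $f$, and their exponent $O(l\log(2l)/\eps^2)$ depends better on $l$. They enumerate labeled partial solutions, however, so this exponent applies to $k$ as well as to $n$, which the query bound of~\citep{HWZ} does not allow.

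\subsection{Other related works}

Ward and \v{Z}ivn\'y~\citep{WZ16} characterized $k$-submodularity by the two inequalities of Claim~\ref{clm:basic}. They and Iwata, Tanigawa and Yoshida~\citep{ITY16} studied unconstrained maximization. Yu, Li, Zhou and Liu~\citep{YLZL23} treated $b$ matroids with one knapsack. For $k=1$, the ratio $1-1/e-\eps$ under $O(1)$ knapsacks is due to Kulik, Shachnai and Tamir~\citep{KST13}.

\paragraph{Recent work.}
Besides~\citep{CGJY26}, several papers of 2026 exceed the non-monotone ratio $1/3$ under a matroid or under knapsacks~\citep{CCGJWY26,Agg26,WWY26}. We do not reprove those improvements.

\section{Preliminaries}
\label{sec:pre}

The ground set is $[n]$ with $n\ge2$, and $f$ is accessed through a value oracle $\mathcal{O}_f$. Inequalities between vectors are coordinatewise. For numbers or vectors $x_i$ indexed by items, $x(S)$ denotes $\sum_{i\in S}x_i$.

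\paragraph{Marginal gains.}
Let $\supp(\bs)=\{i:\bs_i\ne0\}$, and write $\bs\preceq\bt$ if $\bt$ agrees with $\bs$ on $\supp(\bs)$. The function $f$ is \emph{monotone} if $\bs\preceq\bt$ implies $f(\bs)\le f(\bt)$. The vector $\bs|_T$ is $\bs$ with all labels outside $T$ reset to $0$. If $\bs_i=0$ and $j\in[k]$, then $\bs+(i,j)$ is $\bs$ with item $i$ given label $j$, and
\[
\Delta_{i,j}f(\bs)=f(\bs+(i,j))-f(\bs).
\]

\begin{claim}[\textbf{Diminishing returns and pairwise monotonicity}]
\label{clm:basic}
If $\bs\preceq\bt$, $\bt_i=0$ and $j,j'\in[k]$, then
\begin{align}
\Delta_{i,j}f(\bt)&\le\Delta_{i,j}f(\bs),\label{eq:dr}\\
\Delta_{i,j}f(\bt)+\Delta_{i,j'}f(\bt)&\ge0\qquad\text{if }j\ne j'.\label{eq:pm}
\end{align}
\end{claim}

\begin{proof}
Apply~\eqref{eq:ksub} to the pair $\bs+(i,j),\ \bt$ and to the pair $\bt+(i,j),\ \bt+(i,j')$.
\end{proof}

\paragraph{Constrained $k$-submodular maximization.}
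As in~\citep{HWZ}, the constraints restrict only the support of a solution.

\begin{definition}[\textbf{Matroid constraints}]
A matroid is a nonempty family of \emph{independent} subsets of $[n]$, closed under taking subsets, in which every independent set can be enlarged by an item of any larger independent set. We access it through an independence oracle. A \emph{partition matroid} splits $[n]$ into classes and bounds the number of items taken from each class.
\end{definition}

\begin{definition}[\textbf{Knapsack constraints}]
An instance of $l$ knapsacks consists of costs $c_1,\ldots,c_n\in\R_{\ge0}^l$ and a budget $B\in\R_{\ge0}^l$. A set $S$ satisfies the knapsacks if $c(S)\le B$.
\end{definition}

\begin{problem}[\textbf{$k$-submodular maximization with support constraints}]
\label{prob}
Given $f$, matroids $\cM_1,\ldots,\cM_b$ and $l$ knapsacks, maximize $f(\bs)$ subject to $\supp(\bs)\in\cM_1\cap\cdots\cap\cM_b$ and $c(\supp(\bs))\le B$. The optimal value is denoted by $\OPT$.
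\end{problem}

Throughout, $l$ is a constant on which the $O(\cdot)$ notation may depend. The number $b$ is arbitrary, and $b=0$ means that there is no matroid constraint.

\section{Results for monotone $k$-submodular maximization}
\label{sec:monotone}

\begin{theorem}[\textbf{Main theorem I}]
\label{thm:main}
Fix $l\ge1$ and $\eps\in(0,1)$. For monotone $f$, Problem~\ref{prob} has a deterministic polynomial-time algorithm with
\begin{itemize}
\item ratio $\frac12$ and $O(kn^2)$ calls to $\mathcal{O}_f$, under a single matroid;
\item ratio $\frac{1-\eps}{2}$ and $k\cdot n^{O(1/\eps^{l+1})}$ calls to $\mathcal{O}_f$, under $l$ knapsacks;
\item ratio $\frac{1-\eps}{b+2}$ and $k\cdot n^{O(1/\eps^{l+1})}$ calls to $\mathcal{O}_f$, under $b$ matroids and $l$ knapsacks.
\end{itemize}
\end{theorem}

Theorem~3.1 of~\citep{HWZ} asserts the ratios $\frac12-\eps$, $\frac12-\eps$ and $\frac{0.3}{b}-\eps$ with probability $1-\eta$. It allows $O(k^2n^6\eps^{-3}\log\frac{n}{\eps\eta})$ calls in the first case, and $n^{\mathrm{poly}(1/\eps)}$ further calls in the other two. Theorem~\ref{thm:main} implies all of this, because $\frac1{b+2}\ge\frac1{3b}>\frac{0.3}{b}$ for $b\ge1$, and $kn^C\le k^2+n^{2C}$ for every $C$.

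We define the partition matroids in Section~\ref{sec:quota}, state the algorithm in Section~\ref{sec:alg}, and analyze it in Section~\ref{sec:analysis}.

\subsection{Partition matroids for knapsack constraints}
\label{sec:quota}

Set
\[
q=\Big\lceil\frac{3l+3}{\eps}\Big\rceil,\qquad K=(q+1)^l\,(1+\lfloor\log_2n\rfloor).
\]
Consider a set $H\subseteq[n]$ with $|H|\le q$ and $c(H)\le B$. We reserve budget for $H$ and measure the other items against what remains. Let
\[
E=\{i\notin H: c_i\le B-c(H)\},\qquad \bar c_i=\frac{c_i}{B-c(H)}\in[0,1]^l\quad(i\in E),
\]
where the division is coordinatewise and $0/0=0$. For $S\subseteq E$, the condition $c(H\cup S)\le B$ is then equivalent to $\bar c(S)\le\one$.

The \emph{size} $m_i$ of $i\in E$ is the least number in $\{1,\frac12,\frac14,\ldots\}$ that is at least $\max\{\|\bar c_i\|_\infty,1/n\}$. Its \emph{direction} $d_i\in\{0,\frac1q,\ldots,1\}^l$ is $\bar c_i/m_i$ with each coordinate rounded up to a multiple of $1/q$. Thus
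\begin{equation}
\label{eq:round}
\bar c_i\ \le\ m_id_i\ \le\ \bar c_i+\frac{m_i}{q}\one,
\qquad\qquad
m_i\ \le\ 2\|\bar c_i\|_1+\frac2n.
\end{equation}
There are $K$ possible pairs of a size and a direction. They split $E$ into \emph{types} $E_1,\ldots,E_K$, some of which may be empty.

\begin{definition}[\textbf{Quota matroids}]
\label{def:quota}
For $H$ as above and $u\in\mathbb{Z}_{\ge0}^K$ with $\sum_\tau u_\tau\le(2l+3)qK$, let
\[
\cM(H,u)=\Big\{S\subseteq H\cup E:\ m(S\cap E_\tau)\le\frac{u_\tau}{qK}\ \text{ for all }\tau\in[K]\Big\}.
\]
\end{definition}

All items of one type have the same size, so each quota is a cardinality bound and $\cM(H,u)$ is a partition matroid. The next lemma is proved in Appendix~\ref{app:quota}.

\begin{lemma}[\textbf{Replacing the knapsacks}]
\label{lem:quota}
There are $n^{O(1/\eps^{l+1})}$ pairs $(H,u)$. For every set $O$ with $c(O)\le B$ and all weights $w\in\R_{\ge0}^O$, one of these pairs has both of the following properties.
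\begin{itemize}
\item (Feasibility) Every $S\in\cM(H,u)$ satisfies $c(S)\le B$.
\item (Value) Some $O'\subseteq O$ satisfies $O'\in\cM(H,u)$ and $w(O')\ge(1-\eps)\,w(O)$.
\end{itemize}
\end{lemma}

\subsection{Our algorithm}
\label{sec:alg}

Algorithm~\ref{alg:greedy} is the usual greedy algorithm. It runs for at most $n$ iterations and calls $\mathcal{O}_f$ at most $O(kn^2)$ times. Under a single matroid we use it directly. When there are knapsacks, Algorithm~\ref{alg:main} runs it once for each quota matroid.

\begin{algorithm}[ht]
\caption{$\Greedy(\cI)$}
\label{alg:greedy}
\DontPrintSemicolon
$\bs\leftarrow\zero$\;
\While{there is a \emph{candidate}, that is, an item $i\notin\supp(\bs)$ with $\supp(\bs)\cup\{i\}\in\cI$}{
  choose a candidate $i$ and a label $j\in[k]$ maximizing $\Delta_{i,j}f(\bs)$\;
  $\bs\leftarrow\bs+(i,j)$\;
}
\Return $\bs$\;
\end{algorithm}

\begin{algorithm}[ht]
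\caption{Greedy over quota matroids}
\label{alg:main}
\DontPrintSemicolon
\ForEach{pair $(H,u)$ of Definition~\ref{def:quota}}{
  $\bs_{H,u}\leftarrow\Greedy\big(\cM_1\cap\cdots\cap\cM_b\cap\cM(H,u)\big)$\;
}
\Return the most valuable $\bs_{H,u}$ whose support satisfies the knapsacks\;
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}: Performance analysis of Algorithms~\ref{alg:greedy} and~\ref{alg:main}}
\label{sec:analysis}

\begin{lemma}[\textbf{Analysis of the greedy algorithm}]
\label{lem:greedy}
Let $f$ be monotone, and let $\cI$ be an intersection of $p\ge1$ matroids. The output $\bs$ of $\Greedy(\cI)$ satisfies $(p+1)f(\bs)\ge f(\bo)$ for every $\bo$ with $\supp(\bo)\in\cI$.
\end{lemma}

\begin{proof}
Alongside the current solution $\bs$ we maintain a vector $\bt\succeq\bs$ with $\supp(\bt)\in\cI$, starting from $\bt=\bo$. Write $S=\supp(\bs)$ and $T=\supp(\bt)$. Every item of $T\setminus S$ is a candidate. In particular, $\bt=\bs$ when the algorithm stops.

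Suppose an iteration chooses $(i,j)$, with gain $\gamma=\Delta_{i,j}f(\bs)\ge0$. We first find a set $X\subseteq T\setminus S$ such that
\[
|X|\le p,\qquad i\notin T\setminus X,\qquad (T\setminus X)\cup\{i\}\in\cI.
\]
If $i\in T$, take $X=\{i\}$. Otherwise, in each matroid where $T\cup\{i\}$ is dependent, enlarge the independent set $S\cup\{i\}$ by items of $T$ until it has $|T|$ items. Exactly one item of $T\setminus S$ is left out, and we put it in $X$.

Now erase the labels of $X$ from $\bt$ one at a time, and call the result $\bt'$. All intermediate vectors are $\succeq\bs$. By~\eqref{eq:dr} and the greedy choice, erasing $x$ lowers the value by at most $\Delta_{x,\bt_x}f(\bs)\le\gamma$. The new $\bt$ is $\bt'+(i,j)$. It extends $\bs+(i,j)$, its support is in $\cI$, and
\begin{equation}
\label{eq:step}
f(\bt'+(i,j))\ \ge\ f(\bt)-p\gamma+\Delta_{i,j}f(\bt').
\end{equation}
The last term is nonnegative by monotonicity. Since $f(\bs)$ rises by $\gamma$, the quantity $f(\bt)+p\,f(\bs)$ never decreases. It starts at $f(\bo)+p\,f(\zero)\ge f(\bo)$ and ends at $(p+1)f(\bs)$.
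\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item is Lemma~\ref{lem:greedy} with $p=1$. The second is the case $b=0$ of the third, which we now prove.

Let $\bo$ be optimal and $O=\supp(\bo)$. Give each $i\in O$ the weight $w_i=\Delta_{i,\bo_i}f(\bo|_{[i-1]})$. By~\eqref{eq:dr} and optimality, $w_i\ge f(\bo)-f(\bo|_{O\setminus\{i\}})\ge0$. Adding the items of a set $T\subseteq O$ in increasing order and using~\eqref{eq:dr} again gives
\[
f(\bo|_T)\ \ge\ f(\zero)+w(T),\qquad\text{with equality for }T=O.
\]
Take $(H,u)$ and $O'$ from Lemma~\ref{lem:quota}. Then $f(\bo|_{O'})\ge f(\zero)+(1-\eps)w(O)\ge(1-\eps)\OPT$. The set $O'$ is independent in $\cM(H,u)$, and also in $\cM_1,\ldots,\cM_b$ because $O'\subseteq O$. Lemma~\ref{lem:greedy} with $p=b+1$ therefore gives
\[
f(\bs_{H,u})\ \ge\ \frac{f(\bo|_{O'})}{b+2}\ \ge\ \frac{1-\eps}{b+2}\,\OPT.
\]
By the feasibility property, the support of $\bs_{H,u}$ satisfies the knapsacks. So the output of Algorithm~\ref{alg:main} is feasible and at least as valuable. The algorithm makes $n^{O(1/\eps^{l+1})}$ greedy runs, which gives the bounds on time and queries.
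\end{proof}

\section{Results for non-monotone $k$-submodular maximization}
\label{sec:nonmonotone}

The algorithms need no change when $f$ is not monotone. As in~\citep{HWZ}, we assume $k\ge2$.

\begin{theorem}[\textbf{Main theorem II}]
\label{thm:nonmonotone}
Fix $l\ge1$ and $\eps\in(0,1)$, and let $k\ge2$. For arbitrary nonnegative $k$-submodular $f$, the algorithms of Theorem~\ref{thm:main} achieve, with the same time and query bounds,
\begin{itemize}
\item ratio $\frac13$ under a single matroid;
\item ratio $\frac{1-\eps}{3}$ under $l$ knapsacks;
\item ratio $\frac{1-\eps}{b+3}$ under $b$ matroids and $l$ knapsacks.
\end{itemize}
\end{theorem}

Since $\frac1{b+3}\ge\frac1{4b}>\frac{0.2}{b}$ for $b\ge1$, this implies Theorem~4.1 of~\citep{HWZ}. The use of~\eqref{eq:pm} in the proof follows~\citep{WZ16,SLL22}.

\begin{proof}
The proof of Lemma~\ref{lem:greedy} uses monotonicity twice: for $\gamma\ge0$, and for the last term of~\eqref{eq:step}. Pick a label $j'\ne j$. By~\eqref{eq:pm} and the greedy choice, $2\gamma\ge\Delta_{i,j}f(\bs)+\Delta_{i,j'}f(\bs)\ge0$. By~\eqref{eq:pm}, \eqref{eq:dr} and the greedy choice,
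\[
\Delta_{i,j}f(\bt')\ \ge\ -\Delta_{i,j'}f(\bt')\ \ge\ -\Delta_{i,j'}f(\bs)\ \ge\ -\gamma.
\]
Hence $f(\bt)+(p+1)f(\bs)$ never decreases, and Lemma~\ref{lem:greedy} holds with $p+2$ in place of $p+1$. The proof of Theorem~\ref{thm:main} makes no other use of monotonicity.
\end{proof}

\section{Conclusions and future works}

Both main theorems of~\citep{HWZ} follow from one exchange argument, once the knapsacks are replaced by a partition matroid. The replacement depends on neither the objective nor the labels.

Two questions remain. The first is whether a list of only $n^{\mathrm{poly}(l/\eps)}$ matroids can do the work of Lemma~\ref{lem:quota}. The second is whether the non-monotone ratio $1/2-\eps$ of~\citep{CGJY26} has an equally short proof. Our proof of Theorem~\ref{thm:main} uses the greedy algorithm only through its guarantee, so a simple $1/2$-approximation under a partition matroid would suffice.

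\begin{thebibliography}{99}
\small

\bibitem{Agg26}
V.~Aggarwal.
Geometry-dependent approximation for non-monotone $k$-submodular maximization.
arXiv:2610.04049, 2026.

\bibitem{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing}, 40(6), 2011.

\bibitem{CVZ14}
C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6), 2014.

\bibitem{CCGJWY26}
S.~Chen, S.~Chen, S.~Gao, Z.~Jiang, C.~Wang and W.~Yang.
Beyond $1/3$-approximation: Random greedy for constrained $k$-submodular maximization.
arXiv:2609.15677, 2026.

\bibitem{CGJY26}
S.~Chen, S.~Gao, Z.~Jiang and W.~Yang.
A combinatorial $(1/2-\eps)$-approximation for $k$-submodular maximization under multiple knapsacks.
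arXiv:2610.24505, 2026.

\bibitem{FNW78}
M.~L. Fisher, G.~L. Nemhauser and L.~A. Wolsey.
An analysis of approximations for maximizing submodular set functions II.
\emph{Mathematical Programming Study}, 8, 1978.

\bibitem{FC84}
A.~M. Frieze and M.~R.~B. Clarke.
Approximation algorithms for the $m$-dimensional 0--1 knapsack problem: Worst-case and probabilistic analyses.
\emph{European Journal of Operational Research}, 15(1), 1984.

\bibitem{GNR10}
A.~Gupta, V.~Nagarajan and R.~Ravi.
Robust and MaxMin optimization under matroid and knapsack uncertainty sets.
arXiv:1012.4962, 2010.

\bibitem{HWZ}
L.~Huang, B.~Wang and H.~Zhou.
On optimal approximations for $k$-submodular maximization via multilinear extension.
arXiv:2107.07103. Conference version: H.~Zhou, L.~Huang and B.~Wang, Improved approximation algorithms for $k$-submodular maximization via multilinear extension, \emph{ICLR}, 2025. Theorem numbers refer to the arXiv version.

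\bibitem{HK12}
A.~Huber and V.~Kolmogorov.
Towards minimizing $k$-submodular functions.
In \emph{ISCO}, 2012.

\bibitem{ITY16}
S.~Iwata, S.~Tanigawa and Y.~Yoshida.
Improved approximation algorithms for $k$-submodular function maximization.
In \emph{SODA}, 2016.

\bibitem{KST13}
A.~Kulik, H.~Shachnai and T.~Tamir.
Approximations for monotone and nonmonotone submodular maximization with knapsack constraints.
\emph{Mathematics of Operations Research}, 38(4), 2013.

\bibitem{OY15}
N.~Ohsaka and Y.~Yoshida.
Monotone $k$-submodular function maximization with size constraints.
In \emph{NIPS}, 2015.

\bibitem{DR26}
\emph{The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints}.
Preprint, arXiv:2612.50790, Section~10.1.

\bibitem{Sak17}
S.~Sakaue.
On maximizing a monotone $k$-submodular function subject to a matroid constraint.
\emph{Discrete Optimization}, 23, 2017.

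\bibitem{SGB12}
A.~Singh, A.~Guillory and J.~Bilmes.
On bisubmodular maximization.
In \emph{AISTATS}, 2012.

\bibitem{SLL22}
Y.~Sun, Y.~Liu and M.~Li.
Maximization of $k$-submodular function with a matroid constraint.
In \emph{TAMC}, 2022.

\bibitem{Wan25}
C.~Wang.
A $1/2$-approximation for budgeted $k$-submodular maximization.
arXiv:2507.12875, 2025.

\bibitem{WWY26}
Z.~Wang, Y.~Wang and W.~Yang.
An analytic $0.48$-approximation for non-monotone $k$-submodular maximization under a matroid constraint.
arXiv:2610.20140, 2026.

\bibitem{WZ16}
J.~Ward and S.~\v{Z}ivn\'y.
Maximizing $k$-submodular functions and beyond.
\emph{ACM Transactions on Algorithms}, 12(4), 2016.

\bibitem{YLZL23}
K.~Yu, M.~Li, Y.~Zhou and Q.~Liu.
On maximizing monotone or non-monotone $k$-submodular functions with the intersection of knapsack and matroid constraints.
\emph{Journal of Combinatorial Optimization}, 45, 2023.

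\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:quota}: Replacing the knapsacks}
\label{app:quota}

\paragraph{Number of pairs.}
There are at most $(n+1)^q$ sets $H$, and $\binom{(2l+3)qK+K}{K}\le2^{(2l+4)qK}$ vectors $u$. Since $q=O(1/\eps)$ and $qK=O(q^{l+1}\log n)$, the product is $n^{O(1/\eps^{l+1})}$.

\paragraph{Value.}
Let $H$ consist of the $q$ heaviest items of $O$, or of all of $O$ if $|O|\le q$. Then $O\setminus H\subseteq E$ and $\bar c(O\setminus H)\le\one$, and each item of $O\setminus H$ has weight at most $w(O)/q$. Put $\sigma=(2l+3)/q<1$, and consider the linear program
\[
\max\Big\{\sum_iw_ix_i\ :\ x\in[0,1]^{O\setminus H},\ \ \sum_ix_i\bar c_i\le(1-\sigma)\one\Big\}.
\]
The point with all $x_i=1-\sigma$ is feasible, so the optimum is at least $(1-\sigma)w(O\setminus H)$. There are only $l$ constraints besides the bounds on the variables, so an optimal vertex has at most $l$ fractional coordinates. Let $R$ be the set of its coordinates equal to $1$, and let $O'=H\cup R$. Then
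\[
\bar c(R)\le(1-\sigma)\one,\qquad\qquad
w(O')\ \ge\ \Big(1-\sigma-\frac lq\Big)w(O)\ \ge\ (1-\eps)\,w(O).
\]
Choose the quotas $u_\tau=\lceil qK\cdot m(R\cap E_\tau)\rceil$. By~\eqref{eq:round}, $m(R)\le2l+2$, and hence $\sum_\tau u_\tau\le(2l+2)qK+K\le(2l+3)qK$. So $(H,u)$ is one of the pairs of Definition~\ref{def:quota}, and $O'\in\cM(H,u)$.

\paragraph{Feasibility.}
Let $S\in\cM(H,u)$, and let $d^\tau\le\one$ be the direction of type $\tau$. Using~\eqref{eq:round}, the choice of $u$, and~\eqref{eq:round} again,
\[
\bar c(S\setminus H)
\ \le\ \sum_{\tau=1}^Km(S\cap E_\tau)\,d^\tau
\ \le\ \sum_{\tau=1}^K\Big(m(R\cap E_\tau)+\frac1{qK}\Big)d^\tau
\ \le\ \bar c(R)+\frac{m(R)+1}{q}\,\one.
\]
The right-hand side is at most $(1-\sigma)\one+\sigma\one=\one$. Therefore $c(S)\le c(H\cup S)\le B$. \qed

\end{document}
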